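\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\kk}{\Bbbk}
\newcommand{\bsep}{\beta_{\operatorname{sep}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{eg}[Lemma]{Example}
\newtheorem{Question}[Lemma]{Question}

\title[Zero-separating invariants and $p$-by-cyclic subgroups]
{Zero-separating invariants and $p$-by-cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a finite group with Sylow-$p$-subgroup $P$, and let $\kk$ be an
algebraically closed field of characteristic $p\ge 0$. Write $\sigma(G)$ and
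$\bsep(G)$ for the degrees of invariants needed, in all representations over
$\kk$, to separate points from zero and to separate orbits. Let $\mu(G)$ be the
largest order of a subgroup which is an extension of a $p$-group by a cyclic
group. We show that for every integer $r\ge 2$,
\[
\mu(G)\le\sigma(G)\le\bsep(G)\le (6r)^{r^2}\max\{\mu(G),\,|P|[G:P]^{1/r}\}.
\]
Hence both $|G|/\sigma(G)$ and $|G|/\bsep(G)$ equal $(|G|/\mu(G))^{1-o(1)}$. We
also show that $\sigma(G)=|G|$ and $\bsep(G)=|G|$ are each equivalent to $P$
being normal with $G/P$ cyclic. This proves a conjecture of Elmer and Kohls and
answers a question of Kohls and Kraft.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge0$,
$G$ is a finite group, and a $G$-module is a finite dimensional representation
$V$ of $G$ over $\kk$. The group acts on the polynomial ring $\kk[V]$ by
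$(gf)(v)=f(g^{-1}v)$, and $\kk[V]^G$ is the ring of invariants. We fix a
Sylow-$p$-subgroup $P$ of $G$. When $p=0$, the only $p$-group is understood to
be the trivial group.

We are concerned with two degree bounds. The number $\sigma(G)$ is the least $d$
with the following property: in every $G$-module, the homogeneous invariants of
degrees $1,\ldots,d$ have no common zero other than $0$. The number $\bsep(G)$ is
the least $d$ such that, in every $G$-module, any two orbits are distinguished by
an invariant of degree at most $d$. In all characteristics one has
\[
\sigma(G)\le\bsep(G)\le|G|,
\]
see \cite[Proposition 1.4]{EK} and \cite[Theorem B]{KK}. If $p$ does not divide
$|G|$, then $\bsep(G)$ is at most the Noether number $\beta(G)$, the degree needed
to generate all rings of invariants of $G$.

Let $l$ be the smallest prime dividing $|G|$. Cziszter and Domokos
\cite[Corollary 5.3 and Theorem 7.1]{CD} proved that in the non-modular case
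$\sigma(G)=|G|$ for cyclic groups, and $\sigma(G)\le|G|/l$ for all other groups.
Elmer and Kohls obtained the following partial analogue in the modular case.

\begin{Prop}[{Elmer and Kohls \cite[Theorem 1.3]{EK}}]\label{PropEK}
Suppose that $p$ divides $|G|$.
\begin{enumerate}
\item[(a)] The equality $\sigma(G)=|G|$ forces $N_G(P)/P$ to be cyclic, and also
non-trivial if $P$ is abelian and $P\ne G$.
\item[(b)] One has $\sigma(G)\ge|N_G(P)|$ whenever $N_G(P)/P$ is cyclic.
\item[(c)] One has $\sigma(G)\le|G|/l$ whenever $G$ is $p$-nilpotent with $P$
not normal.
\end{enumerate}
\end{Prop}

Call a group \emph{$p$-by-cyclic} if it has a normal Sylow-$p$-subgroup with
cyclic quotient, and put
\[
\mu(G):=\max\{|H| \mid H\le G \text{ is $p$-by-cyclic}\},\qquad
\iota(G):=|G|/\mu(G).
\]
In the non-modular case $\mu(G)$ is the largest order of an element of $G$. Since
$\sigma$ does not increase on passing to a subgroup \cite[Proposition 3.12]{EK},
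part (b) and the result on cyclic groups give $\sigma(G)\ge\mu(G)$. Our main
result is that this lower bound is close to the truth for every finite group, even
for $\bsep$.

\begin{Theorem}\label{ThmMain}
For every finite group $G$, every characteristic $p\ge0$ and every integer
$r\ge2$,
\[
\mu(G)\le\sigma(G)\le\bsep(G)\le(6r)^{r^2}\max\left\{\mu(G),\,|P|[G:P]^{1/r}\right\}.
\]
\end{Theorem}

Thus $\sigma(G)$ and $\bsep(G)$ are determined up to a constant factor in any
family of groups with $\mu(G)\ge|P|[G:P]^{\varepsilon}$ for a fixed
$\varepsilon>0$. With no hypothesis on the group we obtain:

\begin{Corollary}\label{CorIndex}
Write $\iota=\iota(G)$. For every integer $r\ge2$,
\[
(6r)^{-r^2}\iota^{1-1/r}\le\frac{|G|}{\bsep(G)}\le\frac{|G|}{\sigma(G)}\le\iota.
\]
Moreover, there is an absolute constant $c$ such that for $\iota\ge16$,
\[
\bsep(G)\le\mu(G)\exp\left(c\,(\log\iota)^{2/3}(\log\log\iota)^{1/3}\right).
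\]
\end{Corollary}

The closest earlier result known to us is due to Heged\H{u}s, Mar\'oti and Pyber
\cite{HMP}, who used the classification of finite simple groups. In the
non-modular case they find a characteristic cyclic subgroup of index at most
$(|G|/\beta(G))^{1/\varepsilon}$. Here $\varepsilon=1/10$ for solvable groups,
and in general $\varepsilon=1/(10\log_2k)$, where $k$ is the maximum of $2^{10}$
and the degrees of the alternating composition factors of $G$. This gives
$|G|/\bsep(G)\ge\iota^{\varepsilon}$. Corollary \ref{CorIndex} replaces
$\varepsilon$ by the optimal exponent $1-o(1)$, includes the modular case, and
does not use the classification. It does not, however, bound $\beta(G)$. Exact
values of $\bsep$ for special classes of non-modular groups can be found in
\cite{DS,Huang}.

The constants above are too large to be informative when $\iota(G)$ is small, so
we treat the top of the range separately. Elmer and Kohls conjectured that
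$\sigma(G)=|G|$ implies that $P$ is normal \cite[Conjecture 4.9]{EK}, and Kohls
and Kraft asked for the groups with $\bsep(G)=|G|$ \cite[Question 1]{KK}. The next
theorem settles both problems, and contains parts (a) and (c) of Proposition
\ref{PropEK}.

\begin{Theorem}\label{ThmGap}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If $G$ is $p$-by-cyclic, then $\sigma(G)=\bsep(G)=|G|$.
\item[(b)] If $G$ is not $p$-by-cyclic, then $\sigma(G)\le|G|/l$ and
$\bsep(G)\le\frac34|G|$.
\end{enumerate}
\end{Theorem}

Part (a) is already in \cite{EK}. The bound on $\sigma$ in part (b) needs only a
short group-theoretic argument in addition to the results of \cite{CD,EK}. Both
bounds in (b) are attained by the Klein four group when $p\ne2$.

The proof of Theorem \ref{ThmMain} is geometric. For a finite set $X\subset V$,
let $\rho(X)$ be the least $t$ such that every function $X\to\kk$ is the
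restriction of a polynomial of degree at most $t$. In Section \ref{SecRho} we show
that an orbit with large $\rho(X)$ lies on a $G$-stable variety of small degree,
with constants independent of $\dim V$. In Section \ref{SecRelative} we bound
$\bsep(G)$ in terms of $\rho$. In Section \ref{SecSigma} we cut the variety down
to a $G$-stable curve. A curve of small degree has few places at infinity, and the
stabilizer of such a place is a large $p$-by-cyclic group.

\section{The $\rho$-number for orbits}\label{SecRho}

This section is devoted to Proposition \ref{PropVariety}. It is related to
theorems which place sets satisfying a Cayley--Bacharach condition on curves of
low degree \cite{Ban,HKM,Pic}. In particular, Huang, Kadets and Martin \cite{HKM}
use generic projections and a group action to cover a Galois orbit by curves. We
need varieties of higher dimension as well, since $\rho(X)$ may be an arbitrarily
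small power of $|X|$.

Varieties are reduced and possibly reducible. The degree of an equidimensional
affine variety is that of its projective closure. For a subset $Z$ of a vector
space, $h_Z(t)$ denotes the dimension of the space of functions on $Z$ given by
polynomials of degree at most $t$.

The first two lemmas are versions of interpolation estimates of Chardin and
Philippon \cite{CP}. We include proofs, the first of which uses the B\'ezoutian as
in Scheja and Storch \cite{SS}.

\begin{Lemma}\label{LemIsolated}
Let $B\subseteq\kk^j$ be the zero set of some polynomials of degree at most $s$,
where $s\ge1$, and let $z$ be an isolated point of $B$. Then there is a polynomial
of degree at most $j(s-1)$ with value $1$ at $z$ and value $0$ on
$B\setminus\{z\}$.
\end{Lemma}

\begin{proof}
Take $j$ general linear combinations $f_1,\ldots,f_j$ of the given polynomials,
so that $z$ is an isolated common zero of the $f_a$. Let $A$ be the localization
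of $\kk[y_1,\ldots,y_j]/(f_1,\ldots,f_j)$ at $z$. Write
\[
f_a(x)-f_a(y)=\sum_{b=1}^ju_{ab}(x,y)(x_b-y_b),\qquad\deg u_{ab}\le s-1,
\]
and put $\Delta(x,y):=\det(u_{ab})$. Setting $x=z$ expresses the regular sequence
$f_1(y),\ldots,f_j(y)$ in terms of the parameters $y_b-z_b$. By Wiebe's theorem
\cite[Section 2.3]{BH}, the determinant $\Delta(z,y)$ of this expression generates
the socle of $A$, so it is non-zero in $A$.

If $z'\in B\setminus\{z\}$, then Cramer's rule gives
$(y_b-z'_b)\Delta(z',y)=0$ in $A$ for all $b$. Some $y_b-z'_b$ is a unit of $A$,
so $\Delta(z',y)=0$ in $A$. Choose a linear map $\lambda\colon A\to\kk$ with
$\lambda(\Delta(z,y))=1$. The polynomial $x\mapsto\lambda(\Delta(x,y))$ has the
required properties.
\end{proof}

\begin{Lemma}\label{LemHilbert}
Let $B\subseteq\kk^j$ and $s$ be as in Lemma \ref{LemIsolated}, and let $Z$ be a
union of irreducible components of $B$ of dimension $d$. Then for every integer
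$u\ge0$,
\[
h_Z(js+u)\ge\binom{u+d}{d}\deg Z.
\]
\end{Lemma}

\begin{proof}
Let $m=\deg Z$. A general affine subspace
$\Lambda=\{\varphi_1=\cdots=\varphi_d=0\}$ meets $Z$ transversally in $m$ smooth
points $z_1,\ldots,z_m$, none of which lies on a second component of $B$. These
are isolated points of $B\cap\Lambda$. Lemma \ref{LemIsolated} therefore gives
polynomials $f_1,\ldots,f_m$ of degree at most $js$ with $f_a(z_b)=\delta_{ab}$.

It suffices to show that the $f_a$ are linearly independent on $Z$ over the
polynomial ring in $\varphi_1,\ldots,\varphi_d$. Suppose that
$\sum_ac_a(\varphi)f_a$ vanishes on $Z$, where the polynomials $c_a$ are not all
zero. Choose $b$ so that the order $e$ of $c_b$ at the origin is minimal. The
$\varphi_i$ form a regular system of parameters of $Z$ at $z_b$. At this point
$c_b(\varphi)f_b$ has order exactly $e$ and every other summand has order greater
than $e$, which is a contradiction.
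\end{proof}

These estimates depend on the ambient dimension, so we shall apply them to general
projections of an orbit. The next lemma is the means of returning from the
projections to $V$. Write $n=\dim V\ge1$ and
\[
M_j:=\Hom(V,\kk^j),\qquad E:=V^*\oplus\kk,\qquad\text{so that}\quad
M_j\times\kk^j=E^j.
\]
The group $\GL_j$ acts on this space by $A(\pi,z)=(A\pi,Az)$, that is, by taking
linear combinations of the $j$ entries from $E$.

\begin{Lemma}\label{LemLift}
Let $d\ge1$ and $j>2d$. Let $\cZ\subseteq E^j$ be an irreducible closed
$\GL_j$-stable subvariety of dimension $nj+d$ which dominates $M_j$. Suppose that
the image of $\cZ$ in $E^{j-1}$, obtained by omitting the last entry, has
dimension at most $n(j-1)+d$. Then there is an irreducible closed subvariety
$Y\subseteq V$ of dimension $d$ such that $\cZ$ is the closure of
$\{(\pi,\pi(y))\mid\pi\in M_j,\ y\in Y\}$.
\end{Lemma}

\begin{proof}
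Let $(e_1,\ldots,e_j)$, with $e_i=(\ell_i,z_i)$, be a generic point of $\cZ$ over
$\kk$, with coordinates in an algebraically closed extension field $\Omega$. Every
permutation of this tuple is again a generic point. Let $\tau_i$ be the
transcendence degree of $\kk(e_1,\ldots,e_i)$ over $\kk(e_1,\ldots,e_{i-1})$. By
symmetry $\tau_1\ge\cdots\ge\tau_j$. We also have $\tau_1\le n+1$, $\tau_j\ge n$
and $\sum\tau_i=nj+d$. Hence
\[
\tau_1=\cdots=\tau_d=n+1,\qquad\tau_{d+1}=\cdots=\tau_j=n.
\]

Let $F$ be the algebraic closure of $\kk(e_1,\ldots,e_d)$ in $\Omega$. It has
transcendence degree $(n+1)d$ over $\kk$. For $i>d$, the locus $\Gamma_i$ of $e_i$
over $F$ is an irreducible hypersurface in $E\otimes F$. The tuple
$(e_{d+1},\ldots,e_j)$ has transcendence degree $n(j-d)$ over $F$, so its locus is
$\Gamma_{d+1}\times\cdots\times\Gamma_j$. By dimension, this product is an
irreducible component of the geometric generic fibre of $\cZ\to E^d$ over
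$(e_1,\ldots,e_d)$.

The matrices in $\GL_j(F)$ whose first $d$ rows are those of the identity form a
connected group. This group acts on the fibre, and so preserves each component.
Permutation matrices show that all the $\Gamma_i$ are equal, to $\Gamma$ say. As
$j-d\ge2$, elementary matrices show that
\[
\Gamma+c\,\Gamma\subseteq\Gamma\quad\text{and}\quad\Gamma+c\,e_b\subseteq\Gamma
\qquad\text{for all }c\in F\text{ and }b\le d.
\]
Thus $\Gamma$ is a linear hyperplane defined over $F$, and all of
$e_1,\ldots,e_j$ lie on it.

If $\Gamma$ contained $(0,1)$, then $\ell_{d+1},\ldots,\ell_j$ would lie in a
hyperplane of $V^*\otimes\Omega$ defined over $F$. The transcendence degree of
$\kk(\ell_1,\ldots,\ell_j)$ would then be at most $(n+1)d+(n-1)(j-d)<nj$, although
$\cZ$ dominates $M_j$. So $\Gamma$ is the graph of a linear function. In other
words there is $y\in V\otimes F$ with
\[
z_i=\ell_i(y)\qquad\text{for }i=1,\ldots,j.
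\]
It follows that the $n(j-d)$ coordinates of $\ell_{d+1},\ldots,\ell_j$ are
algebraically independent over $F$.

Now repeat the argument with $e_{d+1},\ldots,e_{2d}$ in place of
$e_1,\ldots,e_d$. We obtain the algebraic closure $F'$ of
$\kk(e_{d+1},\ldots,e_{2d})$ and a point $y'\in V\otimes F'$ with
$z_i=\ell_i(y')$ for all $i$. Since $j>2d$, both $y$ and $y'$ are algebraic over
$F(\ell_{d+1},\ldots,\ell_{j-1})$. The coordinates of $\ell_j$ are algebraically
independent over this field, and $\ell_j(y-y')=0$. Hence $y=y'$.

Let $Y$ be the locus of $y$ over $\kk$. The field
$\kk(y,\ell_{d+1},\ldots,\ell_{2d})$ has transcendence degree $\dim Y+nd$ and is
contained in $F'$. Therefore $\dim Y\le d$. On the other hand
$\kk(y,\ell_1,\ldots,\ell_j)$ contains the coordinates of all the $e_i$, so its
transcendence degree is at least $nj+d$. We conclude that $\dim Y=d$ and that
$(\ell_1,\ldots,\ell_j,y)$ is a generic point of $M_j\times Y$. Its image in $E^j$
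is our generic point of $\cZ$.
\end{proof}

For $Y\subseteq V$ we write $GY:=\bigcup_{g\in G}gY$. In the next proof, a
component is found by comparing zero sets in a sequence of degrees. This device is
familiar from zero estimates such as Philippon's \cite{Ph}.

\begin{Prop}\label{PropVariety}
Let $V$ be a $G$-module, $v\in V$, $X=Gv$ and $D=\rho(X)$. Let $r\ge2$ be an
integer, and suppose that $D\ge r(6r)^r|X|^{1/r}$. Then there is an irreducible
closed subvariety $Y\subseteq V$ containing $v$, of dimension $d$ with
$1\le d\le r-1$, such that
\[
\deg(GY)\cdot D^d\le(6r)^{rd}|X|.
\]
\end{Prop}

\begin{proof}
For $\pi\in M_j$ and $t\ge1$, let $B_t(\pi)\subseteq\kk^j$ be the zero set of all
polynomials of degree at most $t$ which vanish on $\pi(X)$. Then
\begin{equation}\label{EqBase}
h_{B_t(\pi)}(t)\le|X|,\qquad B_t(\pi\circ g)=B_t(\pi)\quad\text{for }g\in G.
\end{equation}
If $\pi'$ is obtained from $\pi$ by omitting the last coordinate, then omitting
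the last coordinate maps $B_t(\pi)$ into $B_t(\pi')$.

Let $U_{j,t}\subseteq M_j$ be the dense open set on which $h_{\pi(X)}(t)$ is
maximal. The set $\{(\pi,z)\mid\pi\in U_{j,t},\ z\in B_t(\pi)\}$ is closed in
$U_{j,t}\times\kk^j$. Indeed, it is defined by the condition that adjoining $z$ to
$\pi(X)$ does not raise the rank of the evaluation map. Let $\cB_{j,t}$ be its
closure in $E^j$. This variety is $\GL_j$-stable and contains the graph
$S_j:=\{(\pi,\pi(v))\mid\pi\in M_j\}$.

Define $\kappa(j,t)$ by letting $nj+\kappa(j,t)$ be the largest dimension of a
component of $\cB_{j,t}$ containing $S_j$. The components which do not contain
$S_j$ miss its general point. Hence, for general $\pi$, the local dimension of
$B_t(\pi)$ at $\pi(v)$ is $\kappa(j,t)$. By \eqref{EqBase}, the same holds at
every point of $\pi(X)$.

For $i=0,\ldots,r-1$ set
\[
j_i:=2r+i,\qquad t_i:=(6r)^i\left\lceil D/(6r)^r\right\rceil,\qquad
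\kappa_i:=\kappa(j_i,t_i).
\]
Our hypothesis on $D$ gives $t_0\ge r|X|^{1/r}$ and $t_0<2D/(6r)^r$. Therefore
\[
\binom{t_i+r}{r}>|X|\qquad\text{and}\qquad j_it_i<D.
\]
A variety $Z$ of dimension at least $r$ has $h_Z(t)\ge\binom{t+r}{r}$, so
$\kappa_i\le r-1$ by \eqref{EqBase}. Suppose that $\kappa_i=0$. A general $\pi$ is
injective on $X$, so Lemma \ref{LemIsolated} gives a polynomial on $V$ of degree
less than $D$ which is $1$ at $v$ and $0$ on the rest of $X$. Its translates span
all functions on $X$, contrary to $D=\rho(X)$. Thus the $r$ numbers $\kappa_i$ lie
in $\{1,\ldots,r-1\}$, and there is an $i$ with $\kappa_i\le\kappa_{i+1}$. Put
\[
d:=\kappa_{i+1},\qquad j:=j_{i+1},\qquad s:=t_i,\qquad t:=t_{i+1}=6rs.
\]

Let $\cZ$ be a component of $\cB_{j,t}$ of dimension $nj+d$ which contains $S_j$.
It dominates $M_j$, and it is $\GL_j$-stable because $\GL_j$ is connected. A
general point $(\pi,z)$ of $\cZ$ has $\pi\in U_{j,t}$ and $\pi'\in U_{j-1,s}$, and
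$B_t(\pi')\subseteq B_s(\pi')$. So the image of $\cZ$ in $E^{j-1}$ is an
irreducible subset of $\cB_{j-1,s}$ containing $S_{j-1}$. Its dimension is
therefore at most $n(j-1)+\kappa_i\le n(j-1)+d$. Since $j>2d$, Lemma \ref{LemLift}
applies and provides a variety $Y\subseteq V$ of dimension $d$.

We use the standard fact that a general linear map to a space of dimension greater
than $d$ is finite and birational onto its image on a given variety of pure
dimension $d$, preserves its degree, and does not send a given point outside the
variety into the image. For general $\pi\in M_j$, the fibre of $\cZ$ over $\pi$ is
thus $\pi(Y)$. This fibre contains $\pi(v)$, so $v\in Y$.

We have $\pi(Y)\subseteq B_t(\pi)$ for all $\pi\in U_{j,t}$. Omitting a
coordinate, we see that the same holds for general $\pi\in M_{j-1}$. Fix a general
$\pi\in M_{j-1}$. The maps $\pi\circ g$ are also general, so \eqref{EqBase} gives
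\[
Z:=\pi(GY)\subseteq B_t(\pi)\subseteq B_s(\pi).
\]
Each $\pi(gY)$ is closed of dimension $d$ and passes through $\pi(gv)$, where
$B_s(\pi)$ has local dimension $\kappa_i\le d$. Hence $Z$ is a union of components
of $B_s(\pi)$. We have $\deg Z=\deg(GY)$ and $t\ge(j-1)s+3rs$. By \eqref{EqBase}
and Lemma \ref{LemHilbert},
\[
|X|\ge h_Z(t)\ge\binom{3rs+d}{d}\deg(GY)\ge s^d\deg(GY).
\]
The result follows because $s\ge D/(6r)^r$.
\end{proof}

\section{Relative results for the $\rho$-number}\label{SecRelative}

Call a point of a $G$-module \emph{tame} if its stabilizer has trivial
Sylow-$p$-subgroups. The tame points form an open set, namely the complement of
the fixed spaces of the elements of order $p$. We define
\[
\rho(G):=\max\{\rho(Gv)\mid v\text{ is a tame point of some $G$-module}\}.
\]
The maximum exists because $\rho(X)\le|X|-1$. In this section we bound $\bsep(G)$
by the $\rho$-numbers of certain subquotients of $G$, and record how $\mu$ behaves
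on subquotients.

The first lemma is an analogue, for individual orbits, of the inequality
$\beta_{\mathrm{field}}\le2D_{\mathrm{span}}+1$ which Blum-Smith and Derksen
\cite{BD} proved for the generic orbit.

\begin{Lemma}\label{LemTame}
Let $v,w$ be tame points of a $G$-module $V$ which lie in different orbits. Then
there is $f\in\kk[V]$ of degree at most $2\rho(G)+1$ such that
$\sum_{g\in G}gf$ is non-zero at $v$ and zero at $w$.
\end{Lemma}

\begin{proof}
For $x\in Gv\cup Gw$, choose a polynomial $f_x$ of degree at most $\rho(G)$ which
is $1$ at $x$ and $0$ on the rest of $Gx$. We first find a polynomial $b$ of degree
at most $\rho(G)+1$ which vanishes on $Gw$ but not at $v$. If $f_x(v)=0$ for all
$x\in Gw$, take $b=1-\sum_{x\in Gw}f_x$. Otherwise choose $x\in Gw$ with
$f_x(v)\ne0$ and take $b=\varphi f_x$, where $\varphi$ has degree one and
$\varphi(x)=0\ne\varphi(v)$.

Now put $f=bf_v$. The invariant $\sum_ggf$ vanishes at $w$, and its value at $v$
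is $|G_v|\,b(v)\ne0$.
\end{proof}

Points which are not tame are handled by composing a norm with a transfer. The
computation is the one underlying the Brauer homomorphism in modular
representation theory.

\begin{Prop}\label{PropBrauer}
We have
\[
\bsep(G)\le\max_Q\,|Q|\,\bigl(2\rho(N_G(Q)/Q)+1\bigr),
\]
where $Q$ runs through all $p$-subgroups of $G$, including the trivial one.
\end{Prop}

\begin{proof}
Let $v,w\in V$ lie in different orbits. Let $Q$ and $R$ be Sylow-$p$-subgroups of
$G_v$ and $G_w$, and assume without loss of generality that $|Q|\le|R|$. The group
$H:=N_G(Q)/Q$ acts on $V^Q$, and $v$ is a tame point for this action. For
$f\in\kk[V]$ put
\[
N(f):=\prod_{q\in Q}qf,\qquad\Phi(f):=\sum_{gQ\in G/Q}gN(f)\in\kk[V]^G.
\]
Then $\deg\Phi(f)\le|Q|\deg f$.

Suppose that a point $u$ is fixed by a $p$-subgroup $T$. The function
$gQ\mapsto N(f)(g^{-1}u)$ is constant on the $T$-orbits in $G/Q$, and the
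non-trivial orbits have length divisible by $p$. So only the cosets with
$g^{-1}Tg\le Q$ contribute to $\Phi(f)(u)$. Take $T=Q$. Since $N(f)=f^{|Q|}$ on
$V^Q$, additivity of the Frobenius map gives
\begin{equation}\label{EqBrauer}
\Phi(f)(u)=\Bigl(\sum_{h\in H}f(h^{-1}u)\Bigr)^{|Q|}\qquad\text{for }u\in V^Q.
\end{equation}

If $R$ is not conjugate to $Q$, then no conjugate of $R$ lies in $Q$, and so
$\Phi(f)(w)=0$ for all $f$. Choose $f$ of degree at most $\rho(H)$ which is $1$ at
$v$ and $0$ on the rest of $Hv$. Then $\Phi(f)(v)=|H_v|^{|Q|}\ne0$ by
\eqref{EqBrauer}.

If $R$ is conjugate to $Q$, we may move $w$ within its orbit so that $R=Q$. Then
$v$ and $w$ are tame points of the $H$-module $V^Q$ in different $H$-orbits. Take
the polynomial on $V^Q$ given by Lemma \ref{LemTame}, and extend it to a
polynomial $f$ on $V$ of the same degree. By \eqref{EqBrauer}, the invariant
$\Phi(f)$ separates $v$ from $w$.
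\end{proof}

\begin{Lemma}\label{LemMu}
Let $K\unlhd H\le G$. Then $\mu(H/K)\le\mu(G)$. If $K$ is a $p$-group, then
$|K|\,\mu(H/K)\le\mu(G)$.
\end{Lemma}

\begin{proof}
After shrinking $H$ we may assume that $H/K$ is $p$-by-cyclic. If $K$ is a
$p$-group, then $H$ is itself $p$-by-cyclic. In general, let $R$ be a
Sylow-$p$-subgroup of $H$. Then $RK$ is normal in $H$, so $H=KN_H(R)$ by the
Frattini argument. Choose $c\in N_H(R)$ whose image generates $H/RK$. The subgroup
$R\langle c\rangle$ is $p$-by-cyclic and maps onto $H/K$.
\end{proof}

For Theorem \ref{ThmGap} we also need the known relative bounds. If $\gamma$ is
either $\sigma$ or $\bsep$, then $\gamma(G)\le[G:H]\gamma(H)$ for $H\le G$, and
$\gamma(H)\le\gamma(K)\gamma(H/K)$ for $K\unlhd H$. See
\cite[Propositions 3.8 and 3.9]{EK} and \cite[Theorem B]{KK}. Since
$\gamma(K)\le|K|$, it follows that
\begin{equation}\label{EqSection}
\frac{\gamma(G)}{|G|}\le\frac{\gamma(A)}{|A|}\qquad
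\text{for every subquotient $A$ of $G$.}
\end{equation}

\section{The $\sigma$-number for finite groups}\label{SecSigma}

We begin by showing that a $G$-stable variety through a tame point must have large
degree. This is the step at which $p$-by-cyclic groups appear.

\begin{Prop}\label{PropDegree}
Let $v$ be a tame point of a $G$-module $V$, and let $Y\subseteq V$ be an
irreducible closed subvariety of dimension $d\ge1$ containing $v$. Then
\[
|Gv|\le\mu(G)\,(2\rho(G)+1)^{d-1}\deg(GY).
\]
\end{Prop}

\begin{proof}
Suppose first that $Y$ is a curve. Let $H$ and $K$ be its setwise and pointwise
stabilizers. Then $K\le G_v$, and $H/K$ acts faithfully on the function field
$\kk(Y)$. Let $\Sigma$ be the set of places of $\kk(Y)$ at which some element of
$V^*$ has a pole. This set is non-empty and $H$-stable. A general linear form has a
pole at every place in $\Sigma$, and its pole divisor has degree $\deg Y$. Hence
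$|\Sigma|\le\deg Y$.

As $\kk$ is algebraically closed, the stabilizer in $H/K$ of a place in $\Sigma$
is an inertia group. It is therefore $p$-by-cyclic
\cite[Chapter IV, \S2]{Serre}, and its order is at most $\mu(G)$ by Lemma
\ref{LemMu}. Thus $[H:K]\le\mu(G)\deg Y$, and
\[
|Gv|\le[G:H][H:K]\le\mu(G)\,[G:H]\deg Y=\mu(G)\deg(GY).
\]

Now let $d\ge2$. The tame points of $Y$ form a non-empty open subset, so there is
a tame point $w\in Y\setminus Gv$. By Lemma \ref{LemTame} there is an invariant
$f$ of degree at most $2\rho(G)+1$ with $f(v)\ne f(w)$. It is non-constant on
every component of $GY$. So $GY\cap\{f=f(v)\}$ is a $G$-stable variety of pure
dimension $d-1$. By B\'ezout's theorem its degree is at most
$(2\rho(G)+1)\deg(GY)$. If $Y'$ is a component through $v$, then the same bound
holds for $\deg(GY')$. The claim follows by induction, applied to $Y'$.
\end{proof}

The number $\rho(G)$ occurs in this bound with exponent $d-1$, whereas $\rho(X)$
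occurs in Proposition \ref{PropVariety} with exponent $d$. Comparing the two at an
extremal orbit bounds $\rho(G)$.

\begin{Theorem}\label{ThmRho}
For every finite group $G$ and every integer $r\ge2$,
\[
2\rho(G)+1\le(6r)^{r^2}\max\{\mu(G),\,|G|^{1/r}\}.
\]
\end{Theorem}

\begin{proof}
Choose a tame point $v$ whose orbit $X$ satisfies $\rho(X)=\rho(G)=:D$. If
$D<r(6r)^r|G|^{1/r}$, then $2D+1\le(6r)^{r+1}|G|^{1/r}$ and we are done.
Otherwise let $Y$ and $d$ be given by Proposition \ref{PropVariety}. Since
$2D+1\le3D$, Proposition \ref{PropDegree} yields
\[
|X|\le\mu(G)\,(3D)^{d-1}\,\frac{(6r)^{rd}|X|}{D^d}.
\]
Therefore $2D+1\le3D\le3^d(6r)^{rd}\mu(G)\le(6r)^{(r+1)(r-1)}\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The first two inequalities were explained in the introduction. Let $Q$ be a
$p$-subgroup of $G$ and $H=N_G(Q)/Q$. By Lemma \ref{LemMu} we have
$|Q|\,\mu(H)\le\mu(G)$. Also
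\[
|Q|\,|H|^{1/r}\le|Q|^{1-1/r}|G|^{1/r}\le|P|\,[G:P]^{1/r}.
\]
Now apply Theorem \ref{ThmRho} to each such $H$, and insert the result in
Proposition \ref{PropBrauer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIndex}]
As $|P|\le\mu(G)$, we have
\[
|P|[G:P]^{1/r}=|P|^{1-1/r}|G|^{1/r}\le\mu(G)\,\iota^{1/r}.
\]
So Theorem \ref{ThmMain} gives $\bsep(G)\le(6r)^{r^2}\iota^{1/r}\mu(G)$, and the
first assertion follows. For the second, take
$r=1+\lceil(\log\iota/\log\log\iota)^{1/3}\rceil$.
\end{proof}

We turn to Theorem \ref{ThmGap}. By \eqref{EqSection}, it is enough to consider
the groups in the following lemma. We write $Z_m$ for the cyclic group of order
$m$.

\begin{Lemma}\label{LemSections}
If $G$ is not $p$-by-cyclic, then it has a subquotient isomorphic to
$Z_q\times Z_q$ or to a non-abelian group $Z_q\rtimes Z_s$, where $q$ and $s$ are
primes and $q\ne p$.
\end{Lemma}

\begin{proof}
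Suppose that there is no such subquotient. Let $q\ne p$ be a prime dividing $|G|$,
and let $S$ be a Sylow-$q$-subgroup. The Frattini quotient of $S$ is cyclic, so
$S$ is cyclic.

If $N_G(S)\ne C_G(S)$, then some $x\in N_G(S)$ induces an automorphism of $S$ of
prime order $s\ne q$. Replacing $x$ by a suitable power, we may assume that its
order is a power of $s$. Let $S_0\le S$ be the subgroup of order $q$. The kernel
of $\Aut(S)\to\Aut(S_0)$ is a $q$-group, so $x$ acts non-trivially on $S_0$. Then
$S_0\langle x\rangle/\langle x^s\rangle$ is a non-abelian group
$Z_q\rtimes Z_s$, which was excluded.

Hence $N_G(S)=C_G(S)$, and $G$ has a normal $q$-complement by Burnside's theorem
\cite[Theorem 7.50]{Rot}. The intersection of these complements over all $q\ne p$
is a normal Sylow-$p$-subgroup. The quotient by it embeds in a product of cyclic
groups of pairwise coprime orders, so it is cyclic. Thus $G$ is $p$-by-cyclic.
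\end{proof}

Only one of these families requires a new estimate.

\begin{Prop}\label{PropFrobenius}
Let the characteristic $p$ be an odd prime, let $q$ be a prime, and let
$A=Z_q\rtimes Z_p$ be non-abelian. Then $\bsep(A)\le2p+2q-5<\frac34|A|$.
\end{Prop}

\begin{proof}
The subgroups of order $p$ are self-normalizing, so Proposition \ref{PropBrauer}
gives $\bsep(A)\le\max\{p,2\rho(A)+1\}$. We show that $\rho(X)\le p+q-3$ for every
tame orbit $X$. This is clear if $|X|=p$, so assume that $X$ is a free orbit and
put $D=\rho(X)$.

Filter the algebra of functions on $X$ by degree, and let
$R=R_0\oplus\cdots\oplus R_D$ be the associated graded algebra. It is generated by
$R_1$, and all of $R_0,\ldots,R_D$ are non-zero. As an $A$-module, $R$ has the
composition factors of the regular representation. These are $p$ trivial factors,
and $q-1$ factors of dimension $p$ which are induced from non-trivial characters
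of $Z_q$. Hence $D+1\le p+q-1$.

Suppose that equality holds. Then every $R_t$ is simple. The module $R_1$ is
non-trivial, because it generates $R$. Since $p\ge3$, there is a $t$ with
$1\le t<D$ such that $R_t$ is trivial. Then $R_{t+1}$ is a non-zero quotient of
$R_1\otimes R_t\cong R_1$, so it has dimension $p$. But $\dim R_t=1$ implies
$\dim R_{t+1}\le1$, by Macaulay's theorem \cite[Theorem 4.2.10]{BH}. This
contradiction shows that $D\le p+q-3$.

Finally $q\ge2p+1$, so that $3pq-4(2p+2q-5)\ge6p^2-21p+12>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGap}]
Part (a) follows from $\mu(G)\le\sigma(G)\le\bsep(G)\le|G|$. For (b), let $A$ be
a subquotient given by Lemma \ref{LemSections}. By \eqref{EqSection}, it suffices
to show that $\sigma(A)\le|A|/l$ and $\bsep(A)\le\frac34|A|$.

Suppose that $p$ does not divide $|A|$. As $A$ is not cyclic, the first inequality
follows from \cite[Theorem 7.1]{CD}. The second follows from the bound
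$\beta(A)\le\frac34|A|$ for non-cyclic non-modular groups, due to Domokos and
Heged\H{u}s \cite{DH} and Sezer \cite{Sez}.

Otherwise $A=Z_q\rtimes Z_p$. Then $\sigma(A)=q\le|A|/l$ by
\cite[Proposition 4.5]{EK}. If $p$ is odd, the bound on $\bsep(A)$ is Proposition
\ref{PropFrobenius}. If $p=2$, then $A$ is dihedral, and Kohls and Sezer \cite{KS}
proved that $\bsep(A)=q+1$, which is less than $\frac34|A|$.
\end{proof}

We have made no attempt to optimize the constant in Theorem \ref{ThmMain}, and the
true size of $\bsep(G)/\mu(G)$ remains open. Example \ref{EgAbelian} shows that a
positive answer to the first part of the following question would be best
possible.

\begin{Question}
Is there an absolute constant $c$ such that
$\bsep(G)\le c\,\mu(G)(1+\log\iota(G))$ for all finite groups $G$? Is
$\sigma(G)/\mu(G)$ bounded?
\end{Question}

We finish with three examples.

\begin{eg}
Let $G=\SL_2(q)$, where $q$ is a prime power, so that $|G|=q^3-q$. In the
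non-modular case $q+1\le\mu(G)\le2q$. Theorem \ref{ThmMain} with $r=3$ gives
\[
q+1\le\sigma(G)\le\bsep(G)\le2\cdot18^9\,q.
\]
Suppose instead that $q$ is a power of $p$. A $p$-by-cyclic subgroup either lies
in a Borel subgroup or is cyclic of order at most $q+1$. So
$q(q-1)\le\mu(G)\le q^2$, and taking $r=2$ gives
\[
q(q-1)\le\sigma(G)\le\bsep(G)\le12^4\,q^2.
\]
In both cases the order of growth of $\sigma(G)$ and $\bsep(G)$ is determined.
\end{eg}

\begin{eg}
Let $G=S_n$ and $p=0$. Then $\mu(G)$ is Landau's function, whose logarithm is
asymptotic to $\sqrt{n\log n}$. By Corollary \ref{CorIndex},
\[
(1+o(1))\sqrt{n\log n}\le\log\sigma(S_n)\le\log\bsep(S_n)=O(n^{2/3}\log n).
\]
The upper bound for $\log\bsep(S_n)$ obtained from \cite{HMP} is
$(1-o(1))\,n\log n$.
\end{eg}

\begin{eg}\label{EgAbelian}
Let $p\ne2$ and $m\ge2$, and let $G\cong Z_2^m$ act on $\kk^{m+1}$ by the diagonal
sign matrices of determinant one. The invariants are generated by
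$x_0^2,\ldots,x_m^2$ and $x_0x_1\cdots x_m$. Separating $(1,1,\ldots,1)$ from
$(-1,1,\ldots,1)$ therefore requires degree $m+1$. Here $\mu(G)=2$ and
$\iota(G)=2^{m-1}$, so $\bsep(G)$ is not bounded by any function of $\mu(G)$
alone. The first inequality in Theorem \ref{ThmMain} can also be strict: for $p=3$
one has $\mu(A_4)=3$, while $\sigma(A_4)=4$ by \cite[Section 4]{EK}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Ban}
I.~Banerjee, \emph{Error terms for the motives of discriminant complements and a
Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem{BD}
B.~Blum-Smith and H.~Derksen, \emph{Generic orbits, normal bases, and generation
degree for fields of rational invariants}, arXiv:2506.05650.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in
Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{CP}
M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic
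Geom. \textbf{8} (1999), 471--481.

\bibitem{CD}
K.~Cziszter and M.~Domokos, \emph{On the generalized Davenport constant and the
Noether number}, Cent. Eur. J. Math. \textbf{11} (2013), 1605--1615.

\bibitem{DH}
M.~Domokos and P.~Heged\H{u}s, \emph{Noether's bound for polynomial invariants of
finite groups}, Arch. Math. (Basel) \textbf{74} (2000), 161--167.

\bibitem{DS}
M.~Domokos and B.~Schefler, \emph{Separating versus ordinary Noether numbers},
arXiv:2511.17719.

\bibitem{EK}
J.~Elmer and M.~Kohls, \emph{Zero-separating invariants for finite groups},
arXiv:1308.0991.

\bibitem{HMP}
P.~Heged\H{u}s, A.~Mar\'oti and L.~Pyber, \emph{Finite groups with large Noether
number are almost cyclic}, Ann. Inst. Fourier \textbf{69} (2019);
arXiv:1706.08290.

\bibitem{Huang}
J.~Huang, \emph{The separating Noether number of finite abelian groups},
arXiv:2603.23164.

\bibitem{HKM}
Y.~Huang, B.~Kadets and O.~Martin, \emph{Low degree subvarieties of universal
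hypersurfaces}, arXiv:2506.08848.

\bibitem{KK}
M.~Kohls and H.~Kraft, \emph{Degree bounds for separating invariants}, Math. Res.
Lett. \textbf{17} (2010); arXiv:1001.5216.

\bibitem{KS}
M.~Kohls and M.~Sezer, \emph{Invariants of the dihedral group $D_{2p}$ in
characteristic two}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012);
arXiv:1010.2761.

\bibitem{Ph}
P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs},
Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem{Pic}
N.~Picoco, \emph{Geometry of points satisfying Cayley--Bacharach conditions and
applications}, arXiv:2201.01665.

\bibitem{Rot}
J.~J. Rotman, \emph{An introduction to the theory of groups}, 4th ed., Graduate
Texts in Mathematics 148, Springer, 1995.

\bibitem{SS}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

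\bibitem{Serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer,
1979.

\bibitem{Sez}
M.~Sezer, \emph{Sharpening the generalized Noether bound in the invariant theory
of finite groups}, J. Algebra \textbf{254} (2002), 252--263.

\end{thebibliography}

\end{document}
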